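\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{\Large\sf A short proof of the stability of nondegenerate ODE type blowup
for the Fujita type heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider blowup solutions of $u_t=\Delta u+|u|^{p-1}u$ in $\R^n$.
Harada (2024) showed that nondegenerate ODE type blowup persists under small
$L^\infty$ perturbations of the initial data, for every $n\geq1$ and $p>1$.
We give a short self-contained proof of this theorem.
The main tool is an explicit polynomial supersolution of the linearized equation,
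which localizes the maximum principle argument of Friedman-McLeod.
Neither modulation nor a Liouville theorem is used,
and the solution need not be bounded from below.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec_1}
This paper deals with the Cauchy problem
\begin{equation}
\label{eq_u}
\begin{cases}
u_t=\Delta u+|u|^{p-1}u & \text{for } x\in\R^n,\ t>0,\\
u|_{t=0}=u_0\in L^\infty(\R^n),
\end{cases}
\end{equation}
with $n\geq1$ and $p>1$.
By a solution we mean the unique maximal solution that is bounded on
$\R^n\times(0,t]$ for each $t$ smaller than its existence time $T(u)$.
It is classical for $t>0$.
If $T(u)<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T(u)$,
and $u$ is said to blow up.
In that case $a\in\R^n$ is a blowup point if $u$ is unbounded on
$U\times(0,T(u))$ for every neighborhood $U$ of $a$.
The model example is the solution of the ODE $u'=u^p$,
\[
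u(t)=\kappa(T-t)^{-\alpha},
\qquad
\alpha=\tfrac{1}{p-1},
\quad
\kappa=(p-1)^{-\alpha}.
\]
A solution with blowup time $T$ is compared with this example through
the similarity variables
\[
w(z,\tau)=(T-t)^\alpha u(a+z\sqrt{T-t},t),
\qquad
T-t=e^{-\tau}.
\]
When $(n-2)p<n+2$, the works of Giga-Kohn \cite{GK85,GK87,GK89} and
Giga-Matsui-Sasayama \cite{GMS} show that $w$ is bounded (type I blowup)
and tends to $\pm\kappa$ at each blowup point (ODE type blowup).
For larger $p$ either property can fail.
The next term in the expansion of $w$ was classified by
Filippas-Kohn \cite{FK}, Filippas-Liu \cite{FL} and Vel\'azquez \cite{V93}.
The ODE type blowup is called nondegenerate when
\begin{equation}
\label{eq_profile}
w(z,\tau)=\kappa-\tfrac{\kappa}{4p\tau}(|z|^2-2n)+o(\tau^{-1})
\qquad\text{as }\tau\to\infty.
\end{equation}

The stability of \eqref{eq_profile} with respect to the initial data was proved by
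Herrero-Vel\'azquez \cite{HV} for $n=1$, and by
Fermanian Kammerer-Merle-Zaag \cite{FMZ} for subcritical $p$.
There are also results for data chosen close to an explicit profile,
see Merle-Zaag \cite{MZ97} and the energy method of \cite{HNW,CHNW}.
Harada \cite{Harada} treated all $p>1$, starting from an arbitrary type I solution
that is bounded from below and satisfies \eqref{eq_profile} at its only singularity.
Our purpose is to give a simpler proof of his result.

\begin{thm}[Harada \cite{Harada}]
\label{thm_1}
For all $n\geq1$ and $p>1$, single point type I blowup with the profile
\eqref{eq_profile} persists under small $L^\infty$ perturbations of the initial data.
\end{thm}

The precise statement is Theorem \ref{thm_2} in Section \ref{sec_2},
where we also describe the method and its sources.
Apart from local well-posedness, interior parabolic estimates,
maximum principles and the Hermite expansion,
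everything that we use is proved here.

\section{Notations and main result}
\label{sec_2}
We need similarity variables based at times $S$ which may precede the blowup time.
For a solution $u$, a point $a\in\R^n$ and a finite $S\in(0,T(u)]$, put
\begin{align*}
w_{a,S}(z,\tau)&=e^{-\alpha\tau}u(a+e^{-\tau/2}z,S-e^{-\tau})
\qquad(\tau>-\log S),
\\
\Gamma(u,S)&=\sup_{0<t<S}(S-t)^\alpha\|u(t)\|_\infty=\sup_{z,\tau}|w_{a,S}(z,\tau)|.
\end{align*}
A change of the center is a translation:
\begin{equation}
\label{eq_shift}
w_{a,S}(z,\tau)=w_{0,S}(z+e^{\tau/2}a,\tau).
\end{equation}
Let $A=\Delta-\frac z2\cdot\nabla$.
The function $w=w_{a,S}$ solves
\begin{equation}
\label{eq_w}
w_\tau=Aw-\alpha w+|w|^{p-1}w,
\end{equation}
and $W=w-\kappa$ solves
\begin{equation}
\label{eq_W}
W_\tau=(A+1)W+N(W),
\end{equation}
where $N(W)=|\kappa+W|^{p-1}(\kappa+W)-\kappa^p-p\kappa^{p-1}W$.

Let $\rho=e^{-|z|^2/4}$.
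We write $\langle\cdot,\cdot\rangle_\rho$ and $\|\cdot\|_\rho$ for the inner product
and the norm of $L^2_\rho=L^2(\R^n,\rho\,dz)$, and
$\|f\|_{H^1_\rho}^2=\|f\|_\rho^2+\|\nabla f\|_\rho^2$.
The operator $-A$ is self-adjoint in $L^2_\rho$, with quadratic form
$\|\nabla f\|_\rho^2$.
Its spectrum consists of the eigenvalues $j/2$ ($j=0,1,2,\dots$),
and the $j$-th eigenspace $V_j$ is spanned by the Hermite polynomials of degree $j$.
These spaces are mutually orthogonal in both $L^2_\rho$ and $H^1_\rho$.
The kernel $V_2$ of $A+1$ consists of the functions
\[
H_B(z)=-\tfrac{\kappa}{4p}(z\cdot Bz-2\operatorname{tr}B),
\]
where $B$ is a symmetric $n\times n$ matrix.
For the identity matrix we get $H_I=-\frac{\kappa}{4p}(|z|^2-2n)$.
We denote by $P$ the orthogonal projection onto $V_2$,
and by $|B|$ the Hilbert-Schmidt norm of $B$.

\begin{thm}
\label{thm_2}
Let $n\geq1$ and $p>1$.
Suppose that the solution $\varphi$ of \eqref{eq_u} with initial data $\varphi_0$
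has the following properties.
\begin{enumerate}[\rm({A}1)]
\item
$T=T(\varphi)$ is finite.
\item
$\varphi$ is bounded on $\{|x|>r\}\times(0,T)$ for each $r>0$.
\item
$\Gamma(\varphi,T)<\infty$.
\item
$\Phi(z,\tau)=e^{-\alpha\tau}\varphi(e^{-\tau/2}z,T-e^{-\tau})$ satisfies
\[
\lim_{\tau\to\infty}\|\tau(\Phi(\tau)-\kappa)-H_I\|_{H^1_\rho}=0.
\]
\end{enumerate}
Then there are $\delta_1\in(0,1)$ and $K_1>0$, determined by $\varphi$,
such that every solution $u$ with $\|u_0-\varphi_0\|_\infty<\delta_1$ has
the following properties.
\begin{enumerate}[\rm(i)]
\item
$T(u)$ is finite.
\item
$\Gamma(u,T(u))<K_1$.
\item
There is exactly one $\xi\in\R^n$ such that
$w_{\xi,T(u)}(\tau)\to\kappa$ in $L^2_\rho$ as $\tau\to\infty$.
It is the only blowup point of $u$.
\item
$\displaystyle\lim_{\tau\to\infty}
\|\tau(w_{\xi,T(u)}(\tau)-\kappa)-H_I\|_{H^1_\rho}=0$.
\end{enumerate}
\end{thm}

\begin{rem}
This contains Theorem 2 of \cite{Harada},
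where $H_I$ is written as $-c_p^{-1}\sum_JH_{2,JJ}$.
That theorem has two more hypotheses.
One is the convergence $\Phi(\tau)\to\kappa$ in $L^2_\rho$, which follows from (A4).
The other is a lower bound for $\varphi$, which we do not need.
Our proof of (i) and (ii) uses (A4) only through $\Phi(\tau)\to\kappa$,
so these two assertions also hold for degenerate ODE type blowup.
\end{rem}

\begin{rem}
The proof in \cite{Harada} follows a moving center fixed by orthogonality conditions,
and runs two bootstrap arguments that couple spectral and pointwise bounds.
To start them, it establishes $\Phi<\kappa-c/\tau$ outside a ball,
using the analysis of the region $|z|\sim\sqrt\tau$ in \cite{V92}.

We return to the order of \cite{FMZ}: first estimates that are uniform in the data,
and then the dynamics at a fixed blowup point.
In \cite{FMZ}, and in \cite{CMR} for the critical exponent,
the uniform estimates come from a Liouville theorem of the type proved in \cite{MZ98}.
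A supercritical Liouville theorem was found by Wang-Wei-Wu \cite{WWW},
who apply it to changes of the base point for one solution.
Here the uniform estimates come from Lemma \ref{lem_barrier}.
As long as a type I bound holds, this lemma propagates the inequality
$u_t\geq\theta u^p$ from a single time near the origin.
For $\theta$ close to $1$, this inequality gives back a type I bound
with a constant close to $\kappa$.
Hence the type I bound improves itself.
\end{rem}

\begin{rem}
Several ingredients are classical.
The function $u_t-\theta u^p$ is due to Friedman-McLeod \cite{FM},
and versions localized by cut-off functions appear for instance in \cite{GS}.
Proposition \ref{pro_point} (b) is a variant of the criterion of
Giga-Kohn \cite{GK89} for excluding blowup
(see \cite[Section 25]{QS} for a proof of that criterion by comparison).
The decay gained from polynomial weights in $z$ goes back at least to
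Bricmont-Kupiainen \cite{BK}.
Selecting points where $\Gamma(u,S)$ is almost attained is a familiar device,
related to the doubling argument of \cite{PQS}.
Section \ref{sec_stab} is a quantitative form of the analysis in \cite{FK,FL,V93},
and Lemma \ref{lem_cone} is a forward version of \cite[Lemma A.1]{MZ98}.
What we add is the barrier of Lemma \ref{lem_barrier} and its use in
Claims \ref{claim_1}--\ref{claim_3} below.
\end{rem}

\section{Preliminary}
\label{sec_3}
\subsection{Standard facts}
We use the following two facts (see \cite{QS}).
\begin{enumerate}[({p}1)]
\item
If $\|u_j(0)-\varphi_0\|_\infty\to0$ and $t_1<T(\varphi)$,
then $T(u_j)>t_1$ for large $j$, and $u_j\to\varphi$ uniformly on $\R^n\times(0,t_1]$.
Moreover $t\mapsto\varphi(t)$ is continuous in $L^\infty$ for $0<t<T(\varphi)$.
\item
If $\Gamma(u,S)\leq K$, then $w=w_{a,S}$ satisfies
\[
\|w(\tau)\|_{C^{2+1/2}(\R^n)}\leq C,
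\qquad
|w_\tau(z,\tau)|\leq C(1+|z|)
\]
for $\tau\geq1-\log S$, with $C=C(n,p,K)$.
\end{enumerate}
The first bound in (p2) is the interior estimate for the solution
$(y,s)\mapsto e^{-\alpha\tau}u(a+e^{-\tau/2}y,S+e^{-\tau}s)$,
which is bounded by $K$ on $\R^n\times[-2,-1]$.
The second one then follows from \eqref{eq_w}.

We also need the well-known inequality
\begin{equation}
\label{eq_hardy}
\|(1+|z|)f\|_\rho\leq C\|f\|_{H^1_\rho}.
\end{equation}
It suffices to check it for $f\in C_c^\infty(\R^n)$.
Since $z\rho=-2\nabla\rho$, an integration by parts gives
\[
\|zf\|_\rho^2
=2n\|f\|_\rho^2+4\langle f,z\cdot\nabla f\rangle_\rho
\leq2n\|f\|_\rho^2+\tfrac12\|zf\|_\rho^2+8\|\nabla f\|_\rho^2.
\]

\subsection{A polynomial barrier}
Given $K>0$, fix an integer $k\geq pK^{p-1}+2$ and put
\begin{equation}
\label{eq_psi}
\psi(z)=(|z|/R)^{2k}-1,
\qquad
R=\sqrt{2k(2k+n-2)}.
\end{equation}

\begin{lem}
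\label{lem_barrier}
Let $\Gamma(u,S)\leq K$ and $0<t_0<S$.
Let $J$ be continuous and bounded on $\R^n\times[t_0,t_1]$ for each $t_1<S$,
and assume that
\begin{equation}
\label{eq_sub}
J_t-\Delta J\leq p|u|^{p-1}J
\end{equation}
in the sense of distributions.
If, for some $a\in\R^n$ and $\eta>0$,
\[
J(a+z\sqrt{S-t_0},t_0)\leq\eta\psi(z)
\qquad\text{for all }z\in\R^n,
\]
then $J(a,t)<0$ for all $t\in[t_0,S)$.
\end{lem}

\begin{proof}
Put $q=|x-a|/(R\sqrt{S-t})$ and $\Psi(x,t)=(S-t)(q^{2k}-1)$.
Then
\[
\Psi_t=(k-1)q^{2k}+1,
\qquad
\Delta\Psi=q^{2k-2},
\qquad
p|u|^{p-1}\Psi\leq pK^{p-1}q^{2k}.
\]
Hence
\[
\Psi_t-\Delta\Psi-p|u|^{p-1}\Psi\geq q^{2k}+1-q^{2k-2}\geq0.
\]
Therefore $G=J-\eta\Psi/(S-t_0)$ satisfies \eqref{eq_sub}, and $G(\cdot,t_0)\leq0$.
On each strip $\R^n\times[t_0,t_1]$ with $t_1<S$, the potential $p|u|^{p-1}$ is bounded
and $G<0$ for large $|x|$.
The weak maximum principle gives $G\leq0$.
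Since $\Psi(a,t)<0$, the lemma follows.
\end{proof}

We say that $f_j\to f$ \emph{boundedly} if the continuous functions $f_j$ are
uniformly bounded on $\R^n$ and converge to $f$ locally uniformly.
Since $\psi(z)\to\infty$ as $|z|\to\infty$, we have for every $\eta>0$:
\begin{enumerate}[({p}1)]
\setcounter{enumi}{2}
\item
If $f_j\to f$ boundedly and $f<\eta\psi$ on $\R^n$,
then $f_j<\eta\psi$ on $\R^n$ for large $j$.
\end{enumerate}

\section{Key estimates for rescaled solutions}
\label{sec_4}
Throughout this section we assume $\Gamma(u,S)\leq K$ and write $w=w_{a,S}$.
Constants denoted by $C$, $C_1$, $C_2$ depend only on $n,p,K$.

\subsection{Pointwise estimates}
For $\theta\in(0,1)$, put
\[
F_\theta[f]=\theta|f|^p-|f|^{p-1}f-\Delta f.
\]

\begin{pro}
\label{pro_point}
Let $\tau_0>-\log S$, $t_0=S-e^{-\tau_0}$ and $\eta>0$.
\begin{enumerate}[\rm(a)]
\item
If $w(0,\tau_0)>0$ and $F_\theta[w(\tau_0)]\leq\eta\psi$ on $\R^n$, then
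\[
0<(S-t)^\alpha u(a,t)\leq\theta^{-\alpha}\kappa
\qquad\text{for }t\in[t_0,S).
\]
\item
If $0<\lambda<\kappa$ and $|w(\tau_0)|-\lambda\leq\eta\psi$ on $\R^n$, then
\[
|u(a,t)|\leq(\lambda^{1-p}-\kappa^{1-p})^{-\alpha}e^{\alpha\tau_0}
\qquad\text{for }t\in[t_0,S).
\]
\end{enumerate}
\end{pro}

\begin{proof}
(a) We have $(\pa_t-\Delta)u_t=p|u|^{p-1}u_t$, and the convexity of $s\mapsto|s|^p$ gives
$(\pa_t-\Delta)|u|^p\leq p|u|^{p-1}|u|^p$, both in the sense of distributions.
Hence $J=\theta|u|^p-u_t$ satisfies \eqref{eq_sub}.
Furthermore
\[
J(a+e^{-\tau_0/2}z,t_0)=e^{p\alpha\tau_0}F_\theta[w(\tau_0)](z).
\]
Lemma \ref{lem_barrier} shows that $u_t(a,t)>\theta|u(a,t)|^p$ on $[t_0,S)$.
Thus $u(a,t)$ stays positive and $\pa_t(u(a,t)^{1-p})<-\theta(p-1)$.
Integrating from $t$ up to $S$, we get $u(a,t)^{1-p}\geq\theta(p-1)(S-t)$,
which is the assertion.

(b) Let $y$ solve $y'=y^p$ with $y(t_0)=\lambda e^{\alpha\tau_0}$.
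Since $\kappa^{1-p}=p-1$, we have for $t\in[t_0,S]$
\[
y(t)^{1-p}=\lambda^{1-p}e^{-\tau_0}-(p-1)(t-t_0)
\geq(\lambda^{1-p}-\kappa^{1-p})e^{-\tau_0}>0.
\]
By Kato's inequality and convexity, $J=|u|-y$ satisfies
\[
J_t-\Delta J\leq|u|^p-y^p\leq p|u|^{p-1}J.
\]
Also $J(a+e^{-\tau_0/2}z,t_0)=e^{\alpha\tau_0}(|w(z,\tau_0)|-\lambda)$.
Lemma \ref{lem_barrier} gives $|u(a,t)|<y(t)$.
\end{proof}

\subsection{Stability estimates}
\label{sec_stab}
We next study a rescaled solution which stays near $\kappa$.
Put $W=w-\kappa$, let $\sigma\geq1-\log S$, and assume that
\begin{equation}
\label{eq_near}
|W(z,\tau)|\leq\eps(1+|z|)
\qquad\text{for }z\in\R^n,\ \tau\geq\sigma.
\end{equation}

\begin{lem}
\label{lem_cone}
There is $\eps_0=\eps_0(n,p,K)\in(0,1)$ such that \eqref{eq_near} with
$\eps\leq\eps_0$ implies, for $\tau\geq\sigma$,
\[
\|(1-P)W(\tau)\|_{H^1_\rho}
\leq C\sqrt\eps\,\|PW(\tau)\|_\rho
+Ce^{-\frac{\tau-\sigma}{8}}\|(1-P)W(\sigma)\|_{H^1_\rho}.
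\]
\end{lem}

\begin{proof}
Write $W=W_{\rm u}+PW+W_{\rm s}$, where $W_{\rm u}\in V_0\oplus V_1$ and
$W_{\rm s}$ is orthogonal to $V_0\oplus V_1\oplus V_2$.
Put
\[
X=\|W_{\rm u}\|_\rho^2,
\quad
Y=\|PW\|_\rho^2,
\quad
Z=\|\nabla W_{\rm s}\|_\rho^2,
\quad
E=X+Y+Z.
\]
Then $E$ is comparable to $\|W\|_{H^1_\rho}^2$,
and $X+Z$ is comparable to $\|(1-P)W\|_{H^1_\rho}^2$.
By (p2), $E$ is bounded, and $W_\tau$ and $AW$ are continuous in $\tau$ with values
in $L^2_\rho$.
So $X,Y,Z$ are of class $C^1$.
From $|N(W)|\leq CW^2$, \eqref{eq_near} and \eqref{eq_hardy} we get
\[
\|N(W)\|_\rho\leq C\eps\sqrt E.
\]
The operator $A+1$ is at least $\frac12$ on $V_0\oplus V_1$ and vanishes on $V_2$.
Moreover $\|AW_{\rm s}\|_\rho^2\geq\frac32Z$, so that \eqref{eq_W} gives
\begin{align*}
Z'&=-2\|AW_{\rm s}\|_\rho^2+2Z-2\langle AW_{\rm s},N(W)\rangle_\rho
\\
&\leq-\tfrac53\|AW_{\rm s}\|_\rho^2+2Z+3\|N(W)\|_\rho^2
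\leq-\tfrac12Z+3\|N(W)\|_\rho^2.
\end{align*}
Altogether, for some $C_1>0$,
\[
X'\geq X-C_1\eps E,
\qquad
|Y'|\leq C_1\eps E,
\qquad
Z'\leq-\tfrac12Z+C_1\eps E.
\]
Put $\gamma=8C_1\eps$, and choose $\eps_0$ so that $\gamma\leq\frac14$.
Since $(1+\gamma)C_1\eps\leq\frac\gamma4$, we obtain
\begin{align*}
(X-\gamma E)'&\geq(1-\gamma)X-\tfrac\gamma4E\geq\tfrac14(X-\gamma E),
\\
(Z-\gamma E)'&\leq-\tfrac{1-\gamma}{2}Z+\tfrac\gamma4E\leq-\tfrac14(Z-\gamma E).
\end{align*}
The function $X-\gamma E$ is bounded on $[\sigma,\infty)$,
so the first inequality forces $X\leq\gamma E$.
The second one gives $Z\leq\gamma E+e^{-(\tau-\sigma)/4}Z(\sigma)$.
Adding these and using $2\gamma\leq\frac12$, we conclude that
\[
X+Z\leq4\gamma Y+2e^{-(\tau-\sigma)/4}Z(\sigma).
\qedhere
\]
\end{proof}

\begin{pro}
\label{pro_stab}
There are $\eps_1=\eps_1(n,p,K)>0$ and $C_2>0$ with the following property.
If \eqref{eq_near} holds with $\eps\leq\eps_1$ and $\sigma\geq1/\eps$, and if
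\begin{equation}
\label{eq_start}
\|\sigma W(\sigma)-H_I\|_{H^1_\rho}\leq\eps,
\end{equation}
then
\begin{equation}
\label{eq_trap}
\sup_{\tau\geq\sigma}\|\tau W(\tau)-H_I\|_{H^1_\rho}\leq C_2\sqrt\eps,
\qquad
\lim_{\tau\to\infty}\|\tau W(\tau)-H_I\|_{H^1_\rho}=0.
\end{equation}
\end{pro}

\begin{proof}
Let $\eps_1\leq\min\{\eps_0,\frac18\}$.
Define a symmetric matrix $D(\tau)$ and a number $r(\tau)$ by
\[
\tau PW(\tau)=H_{I+D(\tau)},
\qquad
r(\tau)=\tau\|(1-P)W(\tau)\|_{H^1_\rho}.
\]
Then $\|\tau W-H_I\|_{H^1_\rho}$ is comparable to $|D|+r$.
In particular $|D(\sigma)|+r(\sigma)\leq C\eps$,
and we may assume that this is less than $\frac12$.
Let $[\sigma,\tau_*)$ be the maximal interval on which $|D|<\frac12$.

By \eqref{eq_W} we have $(PW)'=PN(W)$.
We apply Lemma \ref{lem_A} with $B=(I+D)/\tau$.
Since $\tau^2(B'+B^2)=\tau D'+D+D^2$, we get on $[\sigma,\tau_*)$
\[
|\tau D'+D+D^2|\leq g,
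\qquad
g=C(\tau^{-1}+r+r^2).
\]
Consequently
\begin{equation}
\label{eq_D}
\tau(|D|^2)'\leq-2|D|^2+2|D|^3+2g|D|\leq-\tfrac12|D|^2+2g^2.
\end{equation}
On the same interval, Lemma \ref{lem_cone} and $\sigma\geq8$ give
\[
r(\tau)\leq C\sqrt\eps+C\tfrac\tau\sigma e^{-\frac{\tau-\sigma}{8}}r(\sigma)
\leq C\sqrt\eps.
\]
Thus $g\leq C\sqrt\eps$, and \eqref{eq_D} yields $|D|\leq C\sqrt\eps$.
If $\eps_1$ is small, this is less than $\frac14$.
Therefore $\tau_*=\infty$, and the first part of \eqref{eq_trap} is proved.

In particular $\|W(\tau)\|_\rho\to0$, and so $W(\tau)\to0$ boundedly by (p2).
Hence for any $\eps'\in(0,\eps_0]$, condition \eqref{eq_near} holds with $\eps'$
from some later time on.
Lemma \ref{lem_cone}, applied from that time, gives
$\limsup_{\tau\to\infty}r(\tau)\leq C\sqrt{\eps'}$.
So $r\to0$ and $g\to0$.
Now \eqref{eq_D}, written in the variable $\log\tau$, shows that $D\to0$.
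\end{proof}

\section{Proof of Theorem \ref{thm_2}}
\label{sec_5}
We fix
\[
K=1+\max\{\kappa,\Gamma(\varphi,T)\}
\]
and define $\psi$ by \eqref{eq_psi}.
In this section $u_j$ always denotes a sequence of solutions with
$\|u_j(0)-\varphi_0\|_\infty\to0$, and $w^j_{a,S}$ denotes the rescaling of $u_j$.
Suppose for the moment that
\begin{equation}
\label{eq_seq}
S_j\leq T(u_j),
\qquad
S_j\to T,
\qquad
\Gamma(u_j,S_j)\leq K.
\end{equation}
For each fixed $\tau>1-\log T$, (p1) shows that
$w^j_{0,S_j}(\tau)\to\Phi(\tau)$ uniformly on $\R^n$.
Interpolation with (p2) improves this to
\begin{equation}
\label{eq_conv}
\|w^j_{0,S_j}(\tau)-\Phi(\tau)\|_{C^2(\R^n)}\to0.
\end{equation}
We first show that the bound $K$ in \eqref{eq_seq} improves near the time $T$.

\begin{claim}
\label{claim_1}
Assume \eqref{eq_seq}.
\begin{enumerate}[\rm(a)]
\item
If $x_j\to0$, $t_j<S_j$ and $t_j\to T$, then $u_j(x_j,t_j)>0$ for large $j$ and
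\[
\limsup_{j\to\infty}\,(S_j-t_j)^\alpha u_j(x_j,t_j)\leq\kappa.
\]
\item
For each $r>0$ there is $M_r$ such that
$|u_j|\leq M_r$ on $\{|x|\geq r\}\times(0,S_j)$ for large $j$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $\theta\in(0,1)$ and $\eta=\frac12(1-\theta)\kappa^p$.
By (A4) and (p2), $\Phi(\tau)\to\kappa$ and $\Delta\Phi(\tau)\to0$ boundedly.
Hence $F_\theta[\Phi(\tau)]\to-2\eta$ boundedly.
Since $-2\eta<\eta\psi$, (p3) provides $\tau_0>1-\log T$ such that
\[
\Phi(0,\tau_0)>0,
\qquad
F_\theta[\Phi(\tau_0)]<\eta\psi\quad\text{on }\R^n.
\]
By \eqref{eq_shift}, \eqref{eq_conv} and (p3), the function $w^j_{x_j,S_j}(\tau_0)$
satisfies the same two inequalities for large $j$.
As $S_j-t_j\to0$, Proposition \ref{pro_point} (a) gives
$0<(S_j-t_j)^\alpha u_j(x_j,t_j)\leq\theta^{-\alpha}\kappa$ for large $j$.
It remains to let $\theta\to1$.

(b) By (A2), there is $M$ such that
$|\Phi(z+e^{\tau/2}a,\tau)|\leq Me^{-\alpha\tau}$ whenever
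$|a|\geq r$ and $|z|<\frac r2e^{\tau/2}$.
For the remaining $z$ we use $|\Phi|\leq K$.
Hence we can fix a large $\tau_0$ such that
\[
|\Phi(z+e^{\tau_0/2}a,\tau_0)|\leq\tfrac\kappa8+\tfrac\kappa4(|z|/R)^{2k}
\qquad\text{for }z\in\R^n,\ |a|\geq r.
\]
By \eqref{eq_shift} and \eqref{eq_conv}, for large $j$ we get
\[
|w^j_{a,S_j}(\tau_0)|-\tfrac\kappa2\leq\tfrac\kappa4\psi
\qquad\text{on }\R^n,\text{ for all }|a|\geq r.
\]
Proposition \ref{pro_point} (b) now bounds $u_j(a,t)$ for
$t\in[S_j-e^{-\tau_0},S_j)$, uniformly in $j$ and $a$.
Earlier times are covered by (p1).
\end{proof}

\begin{claim}
\label{claim_2}
If $\|u_0-\varphi_0\|_\infty$ is small enough, then $T(u)<\infty$,
$\Gamma(u,T(u))\leq K$, and $u$ has a blowup point.
As $\|u_0-\varphi_0\|_\infty\to0$, we have $T(u)\to T$,
and the set of blowup points of $u$ shrinks to the origin.
\end{claim}

\begin{proof}
We begin by noting that
\begin{equation}
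\label{eq_upper}
\Gamma(u_j,S_j)\leq K\ \text{ for all }j
\quad\Longrightarrow\quad
\limsup_{j\to\infty}S_j\leq T.
\end{equation}
Indeed, if $S_j\geq T+h$ along a subsequence with $h>0$, then (p1) gives
$\|\varphi(t)\|_\infty\leq Kh^{-\alpha}$ for all $t<T$, contrary to (A1).

We show that, for $u_0$ close to $\varphi_0$,
\begin{equation}
\label{eq_boot}
\Gamma(u,S)<K
\qquad\text{for all }S\in(0,T(u)).
\end{equation}
The function $S\mapsto\Gamma(u,S)$ is continuous on $(0,T(u))$ and tends to $0$
as $S\to0$, because $u$ is bounded up to any time before $T(u)$.
So if \eqref{eq_boot} fails for a sequence $u_j$, there are $S_j<T(u_j)$ with
$\Gamma(u_j,S_j)=K$.
Choose $x_j\in\R^n$ and $t_j\in(0,S_j)$ such that
\[
(S_j-t_j)^\alpha|u_j(x_j,t_j)|\to K.
\]
By \eqref{eq_upper} we may assume that $t_j\to t_*\leq T$.
If $t_*<T$, then (p1) and \eqref{eq_upper} give $K\leq\Gamma(\varphi,T)$, which is false.
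Hence $t_*=T$ and $S_j\to T$, so that \eqref{eq_seq} holds.
Along a subsequence, either $x_j\to0$ or $\inf_j|x_j|>0$.
Claim \ref{claim_1} gives $K\leq\kappa$ in the first case and $K=0$ in the second.
Both are false, and \eqref{eq_boot} is proved.

If $T(u)=\infty$, then letting $S\to\infty$ in \eqref{eq_boot} gives $u\equiv0$.
This is impossible when $\|u_0-\varphi_0\|_\infty<\|\varphi_0\|_\infty$.
Hence $T(u)<\infty$, and letting $S\to T(u)$ we get $\Gamma(u,T(u))\leq K$.
The convergence $T(u)\to T$ follows from (p1) and \eqref{eq_upper}.

Thus any sequence $u_j$ satisfies \eqref{eq_seq} with $S_j=T(u_j)$, for large $j$.
Let $r>0$.
By Claim \ref{claim_1} (b), $u_j$ is bounded on $\{|x|\geq r\}\times(0,T(u_j))$
for large $j$.
Since $u_j$ is unbounded, it has a blowup point,
and all its blowup points lie in $\{|x|\leq r\}$.
\end{proof}

This proves (i) and (ii), with $K_1=K+1$.
From now on we write $w_a=w_{a,T(u)}$.

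\begin{claim}
\label{claim_3}
For each $\eps>0$ there are $\delta>0$ and $\sigma_0$ such that,
if $\|u_0-\varphi_0\|_\infty<\delta$ and $a$ is a blowup point of $u$, then
\[
|w_a(z,\tau)-\kappa|\leq\eps(1+|z|)
\qquad\text{for }z\in\R^n,\ \tau\geq\sigma_0.
\]
\end{claim}

\begin{proof}
Otherwise there are a sequence $u_j$, blowup points $a_j$ of $u_j$,
times $\tau_j\to\infty$ and points $z_j$ such that the functions
$v_j(z,s)=w^j_{a_j}(z,\tau_j+s)$ satisfy
\[
|v_j(z_j,0)-\kappa|>\eps(1+|z_j|).
\]
Since $|v_j|\leq K$, the points $z_j$ are bounded.
By (p2), a subsequence of $v_j$ converges locally uniformly to a classical
solution $v$ of \eqref{eq_w} on $\R^n\times\R$, and $v(\cdot,0)\not\equiv\kappa$.

By Claim \ref{claim_2}, $a_j\to0$ and $T(u_j)\to T$.
For fixed $(z,s)$ we can therefore apply Claim \ref{claim_1} (a) with
\[
S_j=T(u_j),
\qquad
x_j=a_j+e^{-(\tau_j+s)/2}z,
\qquad
t_j=S_j-e^{-(\tau_j+s)}.
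\]
It shows that $0\leq v\leq\kappa$.
Since $\kappa$ solves \eqref{eq_w}, the strong maximum principle gives
$v(\cdot,1)<\kappa$ on $\R^n$.

Choose $\eta>0$ such that $v(z,1)<\kappa-\eta$ for $|z|\leq R$.
Then $v(\cdot,1)-\kappa<\eta\psi$ on $\R^n$,
because $\psi\geq-1$ everywhere and $\psi>0$ for $|z|>R$.
By (p3), we have $v(\cdot,1)-\lambda<\eta\psi$ for some $\lambda\in(0,\kappa)$.
By (p3) again, we can fix $j$ such that
\[
|w^j_a(\tau_j+1)|-\lambda<\eta\psi
\qquad\text{on }\R^n
\]
holds for $a=a_j$.
By \eqref{eq_shift} and (p3), it then holds for all $a$ in a neighborhood of $a_j$.
Proposition \ref{pro_point} (b) shows that $u_j$ is bounded in this neighborhood
up to the time $T(u_j)$.
This contradicts the choice of $a_j$.
\end{proof}

We can now prove (iii) and (iv).
Fix $\eps\in(0,\eps_1]$, subject to one more smallness condition given below.
Let $\sigma_0$ be as in Claim \ref{claim_3}.
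By (A4), we can fix $\sigma\geq\max\{\sigma_0,1/\eps,2-\log T\}$ such that
\[
\|\sigma(\Phi(\sigma)-\kappa)-H_I\|_{H^1_\rho}\leq\tfrac\eps2.
\]
By Claim \ref{claim_2}, \eqref{eq_shift} and \eqref{eq_conv},
we have $w_a(\sigma)\to\Phi(\sigma)$ in $H^1_\rho$ as $\|u_0-\varphi_0\|_\infty\to0$,
uniformly over the blowup points $a$ of $u$.
Hence there is $\delta_1\in(0,1)$ with the following property.
If $\|u_0-\varphi_0\|_\infty<\delta_1$, then the first assertion of
Claim \ref{claim_2} holds, $\sigma\geq1-\log T(u)$,
and for every blowup point $a$ of $u$
\begin{itemize}
\item
$|a|<\frac12e^{-\sigma/2}$,
\item
$W=w_a-\kappa$ satisfies \eqref{eq_near} and \eqref{eq_start}.
\end{itemize}
By Proposition \ref{pro_stab}, \eqref{eq_trap} holds at every blowup point of $u$.

Suppose that $a\neq b$ are two blowup points.
Since $|a-b|<e^{-\sigma/2}$, there is $\tau>\sigma$ such that
$\omega=e^{\tau/2}(b-a)$ is a unit vector.
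By \eqref{eq_shift} we have $w_b(z,\tau)=w_a(z+\omega,\tau)$.
Applying \eqref{eq_trap} at both points, we get
\[
\tfrac{\kappa}{4p}\|2z\cdot\omega+1\|_{L^2(|z|<1)}
=\|H_I(\cdot+\omega)-H_I\|_{L^2(|z|<1)}
\leq C\sqrt\eps,
\]
where $C$ depends only on $n,p,K$.
The left-hand side is a positive number depending only on $n,p$.
So this is impossible if $\eps$ was chosen small enough in terms of $n,p,K$.

Therefore $u$ has exactly one blowup point $\xi$.
At this point \eqref{eq_trap} gives (iv), and in particular
$w_\xi(\tau)\to\kappa$ in $L^2_\rho$.
If $a\neq\xi$, then $u$ is bounded near $a$.
Hence $w_a(\tau)\to0$ boundedly, and so in $L^2_\rho$.
This gives the uniqueness in (iii), and Theorem \ref{thm_2} is proved.
\qed

\appendix
\section{Computation for the nonlinear term}
We prove the estimate used in Proposition \ref{pro_stab}.

\begin{lem}
\label{lem_A}
Let $W\in H^1_\rho$ satisfy $|W+\kappa|\leq K$.
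Write $PW=H_B$ and $f=W-H_B$.
Then, with $C=C(n,p,K)$,
\[
\|PN(W)+H_{B^2}\|_\rho
\leq C\bigl(|B|^3+|B|\,\|f\|_{H^1_\rho}+\|f\|_{H^1_\rho}^2\bigr).
\]
\end{lem}

\begin{proof}
The function $N$ is continuous on $\R$ and smooth near $0$,
with $N(0)=N'(0)=0$ and $N''(0)=p/\kappa$.
Since $W$ is bounded, it follows that $|N(W)-\frac{p}{2\kappa}W^2|\leq C|W|^3$.
At each point either $|W|\leq2|H_B|$ or $|W|\leq2|f|$,
so $|W|^3\leq8|H_B|^3+Cf^2$.
Hence
\[
|N(W)-\tfrac{p}{2\kappa}H_B^2|\leq C(|H_B|^3+|H_B||f|+f^2).
\]
We test against an orthonormal basis of $V_2$,
whose elements are bounded by $C(1+|z|)^2$.
By \eqref{eq_hardy}, the norm $\|PN(W)-\frac{p}{2\kappa}P(H_B^2)\|_\rho$
has the required bound.

It remains to check that $\frac{p}{2\kappa}P(H_B^2)=-H_{B^2}$.
Since $P$ commutes with rotations, we may assume that
$B=\operatorname{diag}(b_1,\dots,b_n)$.
Then $H_B=-\frac{\kappa}{4p}\sum_ib_i(z_i^2-2)$.
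The products $(z_i^2-2)(z_l^2-2)$ with $i\neq l$ belong to $V_4$, and
\[
(z_i^2-2)^2=(z_i^4-12z_i^2+12)+8(z_i^2-2)+8,
\]
where the three terms belong to $V_4$, $V_2$ and $V_0$.
Therefore
\[
\tfrac{p}{2\kappa}P(H_B^2)
=\tfrac{p}{2\kappa}\bigl(\tfrac{\kappa}{4p}\bigr)^2\cdot8\sum_ib_i^2(z_i^2-2)
=-H_{B^2}.
\qedhere
\]
\end{proof}

\end{document}
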